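\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CdGL}{\textsf{CdGL}}
\newcommand{\dGL}{\textsf{dGL}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\bo}{\mathbf{1}}
\newcommand{\nm}[1]{\mathsf{#1}}
\newcommand{\rnd}[1]{#1\,{:=}\,{*}}
\newcommand{\asg}[2]{#1\,{:=}\,#2}
\newcommand{\inl}{\alpha\bmod M}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\Pay}{\mathrm{Pay}}
\newcommand{\fin}{\mathrm{end}}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\case}[1]{\smallskip\noindent\textbf{Case} #1.}

\title{Inlining Every Strategy of a Constructive Hybrid Game}
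\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bohrer and Platzer showed that a winning strategy for a hybrid game can be inlined into a hybrid system, provided that it is given by a normal proof in the system-test fragment of constructive differential game logic (\CdGL).
We ask whether this restriction can be removed.
In their type-theoretic semantics it cannot be removed entirely: we exhibit a provable formula for which no suitable system exists.
Under Type-2 realizability, where all evidence is a stream of bits, it can.
Every computable winning strategy, for every game, context and postcondition, inlines into a hybrid system with first-order tests that reaches exactly the outcomes of the strategy.
The tests are quantifier-free when the assumptions on the opponent are conjunctions of comparisons.
In the same semantics, every game is equivalent to one choice of a real number followed by a system, and every formula, refinements included, is equivalent to a first-order formula.
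\end{abstract}

\section{Introduction}

A hybrid game models a cyber-physical system whose controller has not yet been chosen.
The model lists what the controller and its environment may do, and a proof in \CdGL~\cite{chg} contains a computable way of controlling that wins.
Tools that generate verified monitors~\cite{modelplex,veriphy}, however, accept hybrid \emph{systems}, in which all choices belong to one player.
Bohrer and Platzer~\cite{rchg} connected the two by \emph{inlining}.
From a proof $M$ of $\Gamma\vdash[\alpha]\phi$ they construct a program $\sigma$ with three properties:
\begin{center}
\begin{tabular}{ll}
\emph{systemhood}: & $\sigma$ contains no dual operator,\\
\emph{transfer}: & $\Gamma\vdash[\sigma]\phi$,\\
\emph{refinement}: & $\Gamma\vdash\sigma\le\alpha$.
\end{tabular}
\end{center}
Their theorem requires $M$ to be in normal form.
It also requires the context, the tests of the game, the postcondition, and every formula assumed within the proof to be \emph{system-test}, that is, to use no modalities except boxes of systems.
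This excludes, for instance, a loop invariant saying that a fallback game can still be won.
Can \emph{every} winning strategy be inlined?

The answer depends on what counts as evidence.
The type theory of~\cite{rchg} is consistent with evidence being an arbitrary set-theoretic function, and we use this to show that the answer there is no.
A controller, on the other hand, can only be handed evidence that is coded in bits.
In the semantics that makes this explicit, Kleene's function realizability, the answer is yes.
The reason is that the remaining strategy is itself a stream of bits, so a system can keep it in one real variable.

\paragraph*{Contributions}
\begin{enumerate}
\item[i)] In the semantics of~\cite{rchg}, a system with the three properties exists for all valid sequents with a dual-free postcondition (Proposition~\ref{prop:trivial}).
This last hypothesis cannot be dropped (Theorem~\ref{thm:nogo}).
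The system used for the positive half ignores the strategy, so the three properties do not capture inlining.
We add a fourth, \emph{exactness}.
\item[ii)] Our main result (Theorem~\ref{thm:main}) gives all four properties under realizability, with no restriction on the context, game, postcondition or strategy.
The tests of the system are first-order.
They are quantifier-free for the usual kinds of assumptions (Theorem~\ref{thm:qf}), while in general their number of quantifiers cannot be bounded (Proposition~\ref{prop:bound}).
\item[iii)] Under realizability, every formula is equivalent to a first-order formula (Theorem~\ref{thm:collapse}), and one dual operator suffices for every game (Theorem~\ref{thm:normal}).
\end{enumerate}
Our positive results establish validity.
They do not establish derivability in the calculus of~\cite{rchg}, which by Theorem~\ref{thm:nogo} is impossible in general.

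Section~\ref{sec:related} reviews related work.
Section~\ref{sec:syntax} fixes the syntax and gives an example, and Section~\ref{sec:semantics} defines the semantics.
Section~\ref{sec:theory} states the results and defines the inlining.
Section~\ref{sec:conclusion} concludes, and Appendix~\ref{app:proofs} contains the proofs.

\section{Related Work}\label{sec:related}

The closest work is~\cite{rchg}, from which we take game refinement and the three properties above.

\paragraph*{Expressiveness of Game Logics}
Differential game logic (\dGL)~\cite{dgl} extends Parikh's game logic~\cite{parikh} to hybrid games and is strictly more expressive than its systems fragment.
Our counterexample rests on a variant of that separation.
Abou El Wafa and Platzer~\cite{fixpoints} show that the gap closes when the players may only make rational choices.
We keep all real choices and instead require strategies to act continuously on names of reals.
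Refinement as a logical connective for hybrid systems is due to Loos and Platzer~\cite{drl}.
Theorem~\ref{thm:normal} resembles the factorization of a monotone predicate transformer into an angelic and a demonic update~\cite{back}.
There the first player chooses a set of states; here she chooses one real number, and both factors are definable.

\paragraph*{Realizability}
Function realizability is due to Kleene~\cite{kv}.
For formulas of intuitionistic analysis, it is classical that the equivalence of a formula with its own realizability is realizable~\cite{troelstra}.
Theorem~\ref{thm:collapse} extends this to game modalities and refinement.
Realizability has been developed for inductive and coinductive definitions~\cite{ifp} and for discrete game logic~\cite{cgl}.
Our description of refinement as a map on strategies is an instance of the idea behind morphisms of containers~\cite{containers}.
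Pradic and Price study containers and their fixed points in Type-2 computability~\cite{pp1,pp2}.

\paragraph*{Synthesis for Hybrid Games}
Kabra, Laurent, Mitsch and Platzer~\cite{kabra} represent nondeterministic policies in classical \dGL{} by attaching a formula to each subgame, and they hand the controller's choices to the opponent under these formulas as guards.
Their most permissive guards are themselves game formulas.
We represent one given strategy, and no game remains in the guards.

\section{Syntax}\label{sec:syntax}

We use the language of~\cite{rchg}.
A state $s$ assigns a real number to every variable, including primed variables $x'$.
A \emph{term} $f,g$ is a computable real function of finitely many variables, given by a program.

\begin{definition}[Games and formulas]
With ${\sim}\in\{\le,<,=,\ne,>,\ge\}$,
\begin{align*}
\alpha,\beta &::= {?\phi}\mid \asg{x}{f}\mid \rnd{x}\mid \{x'=f\,\&\,\psi\}\mid \alpha\cup\beta\mid\alpha;\beta\mid\alpha^*\mid\alpha^d,\\
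\phi,\psi &::= f\sim g\mid \langle\alpha\rangle\phi\mid[\alpha]\phi\mid\alpha\le\beta.
\end{align*}
\end{definition}

The first four kinds of games are \emph{atomic}.
In an ODE, $x$ may be a vector, $f$ is locally Lipschitz, and neither $f$ nor $\psi$ mentions primed variables.
Our player is called Angel and her opponent Demon.
Choices are made, and tests are proved, by whichever player is \emph{active}.
Angel starts active in $\langle\alpha\rangle\phi$ and dormant in $[\alpha]\phi$, and $\alpha^d$ exchanges the roles.
The refinement $\alpha\le\beta$ says that a way of winning $[\alpha]P$ yields a way of winning $[\beta]P$, for every postcondition $P$.
Since $\langle\alpha\rangle\phi$ means the same as $[\alpha^d]\phi$, it suffices to inline boxes.

We put $\nm{tt}\equiv1>0$ and $\nm{skip}\equiv{?\nm{tt}}$.
The formulas $\phi\wedge\psi$, $\phi\vee\psi$, $\phi\to\psi$, $\forall x\,\phi$ and $\exists x\,\phi$ abbreviate $\langle?\phi\rangle\psi$, $\langle{?\phi}\cup{?\psi}\rangle\nm{tt}$, $[?\phi]\psi$, $[\rnd x]\phi$ and $\langle\rnd x\rangle\phi$, and $\neg\phi$ is $\phi\to0>1$.
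Formulas built from comparisons with these connectives are \emph{first-order}.
They are \emph{negative} if they use only $\wedge,\to,\forall$, and \emph{basic} if they use only $\wedge,\vee$.
An expression is \emph{dual-free} if no dual occurs in it, not even inside a test or domain constraint.
A \emph{system} is a dual-free game.
System-test formulas are dual-free.

\subsection{Example Game}\label{sec:example}

A boat at position $x$ is pushed by a wind $y$ and by its thrust $z$, for one to two units of time per round:
\begin{align*}
\nm{round}\equiv{}&\rnd y;\ ?(-1\le y\le1);\ \{\rnd z;\ ?(-2\le z\le2)\}^d;\\
&\asg T0;\ \{x'=y+z,\ T'=1\,\&\,T\le2\};\ ?T\ge1.
\end{align*}
Angel can hold her position for as long as Demon likes, and remain able to leave:
\begin{equation}\label{eq:example}
x=0\ \vdash\ [\nm{round}^*]\big(x=0\wedge\langle\{\nm{round}^d\}^*\rangle\,x\ge5\big).
\end{equation}
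She holds by playing $z=-y$, and leaves by playing $z=2$ for five rounds.
The postcondition contains a game, so the inlining theorem of~\cite{rchg} does not apply.

\section{Realizability Semantics}\label{sec:semantics}

We interpret the semantic clauses of~\cite{rchg} with streams of bits in place of typed terms.
The metatheory is classical.

\subsection{Computability Assumptions}

Let $\C=\{0,1\}^{\mathbb N}$ be the set of \emph{streams}, with constant streams $\bz$ and $\bo$.
Interleaving $a\oplus b$ is a computable bijection $\C^2\to\C$, and finite sequences of streams are coded as streams.
We use four standard facts; see~\cite{weihrauch} for background.

\begin{enumerate}
\item[(C1)] \emph{Application.}
If $a=1^k0b$, then $a\cdot m$ is the output of the $k$th Type-2 machine on inputs $b$ and $m$, provided that this output is infinite.
Otherwise $a\cdot m$ is undefined.
For a partial computable $F$, the stream $\Lambda m.F(b,m)$ is a total computable function of $b$, and applying it to $m$ computes $F(b,m)$.
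Machines may be defined recursively, by Kleene's recursion theorem.
Every $G_\delta$ subset of $\C$ is the domain of $m\mapsto a\cdot m$ for some $a$.
\item[(C2)] \emph{Names.}
The stream $1^k0a$ \emph{names} the real $j_k+\sum_{i\ge0}(a_{2i}-a_{2i+1})2^{-i-1}$, where $j_0,j_1,\ldots$ is $0,1,-1,2,-2,\ldots$.
This is a signed-digit representation, so terms are computable on names.
Every stream except $\bo$ is a name.
The naming relation is effectively closed in $\C\times\mathbb R$, because $|j_k|\to\infty$.
\item[(C3)] \emph{Codes.}
The \emph{code} of a stream $a$ is the real $\iota(a)=\sum_{i\ge0}2a_i3^{-i-1}$, so $\iota(\bz)=0$ and $\iota(\bo)=1$.
The map $\iota$ and its inverse are computable, and $\iota$ preserves effective closedness.
Every effectively closed subset of $\mathbb R^n$ is the zero set of a term, which can be found effectively~\cite{bw}.
\item[(C4)] \emph{ODEs.}
The solution of an ODE with computable, locally Lipschitz right-hand side is unique.
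On its interval of existence it is computable from the initial value and the time~\cite{cg}.
\end{enumerate}
A \emph{name of a state} is a list of names for the finitely many variables that occur in the sequent under discussion.
Asserting a property of $a\cdot m$ includes asserting that it is defined.

\subsection{Semantics of \CdGL}

A \emph{configuration} is a pair $(r,s)$ of a stream and a state.
A formula $\phi$ denotes a set $|\phi|$ of configurations, and $r$ \emph{realizes} $\phi$ at $s$ if $(r,s)\in|\phi|$.
The next three definitions form one simultaneous recursion.

\begin{definition}[Moves]
Let $\kappa$ be an atomic game or the symbol $\delta$, which stands for a binary \emph{decision}.
At a state $s$ it has a set of \emph{legal moves} $m\in\C$, each with a successor state $s_m$.
\begin{itemize}
\item For $\delta$, the legal moves are $\bz$ and $\bo$, and $s_m=s$.
\item For $?\psi$, they are the realizers of $\psi$ at $s$, and $s_m=s$.
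\item For $\asg xf$, the only legal move is $\bz$, and $s_m=s[x\mapsto f(s)]$.
\item For $\rnd x$, they are the names $m$ of reals $\xi$, and $s_m=s[x\mapsto\xi]$.
\item For $\{x'=f\,\&\,\psi\}$, they are the streams $m_0\oplus m_1$ such that $m_0$ names some $d\ge0$, the solution $\mathit{sol}$ from $s$ exists on $[0,d]$, and $m_1\cdot b$ realizes $\psi$ at $s[x\mapsto\mathit{sol}(\tau)]$ whenever $b$ names some $\tau\in[0,d]$.
The successor sets $x$ to $\mathit{sol}(d)$ and $x'$ to the value of $f$ there.
If $\psi$ is a conjunction of comparisons, its evidence carries no information, and we require instead that $m_1=\bz$ and that $\psi$ is true along the solution.
\end{itemize}
\end{definition}

Angel's \emph{role} $\rho$ is $\Diamond$ when she is active and $\Box$ when she is dormant; $\bar\rho$ is the other role.
Given sets of configurations $P_m$, put
\begin{align*}
\Step^\Diamond_\kappa(P_\bullet)&=\{(m\oplus r,s): m\text{ is legal at }s\text{ and }(r,s_m)\in P_m\},\\
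\Step^\Box_\kappa(P_\bullet)&=\{(r,s): (r\cdot m,s_m)\in P_m\text{ for all $m$ legal at }s\}.
\end{align*}
For a decision we list the two sets $P_\bz,P_\bo$. For an atomic game all $P_m$ are equal.

\begin{definition}[Game semantics]\label{def:games}
For a set $P$ of configurations,
\begin{align*}
\sem\kappa^\rho P&=\Step^\rho_\kappa(P), &
\sem{\alpha\cup\beta}^\rho P&=\Step^\rho_\delta(\sem\alpha^\rho P,\sem\beta^\rho P),\\
\sem{\alpha;\beta}^\rho P&=\sem\alpha^\rho(\sem\beta^\rho P), &
\sem{\alpha^*}^\Diamond P&=\mu X.\,\Step^\Diamond_\delta(P,\sem\alpha^\Diamond X),\\
\sem{\alpha^d}^\rho P&=\sem\alpha^{\bar\rho}P, &
\sem{\alpha^*}^\Box P&=\nu X.\,\Step^\Box_\delta(P,\sem\alpha^\Box X).
\end{align*}
Here $\mu$ and $\nu$ are the least and greatest fixed points. An omitted role is $\Box$.
\end{definition}

\begin{definition}[Formula semantics]
We put $|f\sim g|=\{(\bz,s):f(s)\sim g(s)\}$, $|\langle\alpha\rangle\phi|=\sem\alpha^\Diamond|\phi|$ and $|[\alpha]\phi|=\sem\alpha^\Box|\phi|$.
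Moreover, $(r,s)\in|\alpha\le\beta|$ if, for all sets $P$ and streams $t$,
\[(t,s)\in\sem\alpha P\quad\text{implies}\quad(r\cdot t,s)\in\sem\beta P.\]
\end{definition}

\begin{definition}[Strategies]
A \emph{strategy} for $\Gamma\vdash\phi$ is a computable stream $M$ such that $M\cdot(u\oplus g)$ realizes $\phi$ at $s$ whenever $u$ names $s$ and $g$ realizes $\bigwedge\Gamma$ at $s$.
We write $\Gamma\vDash\phi$ if there is one.
\end{definition}

Demon may choose uncomputable reals and may choose them in any manner.
The only constraint on him is that the evidence he supplies is a stream.
The rank annotations of~\cite{rchg} are not needed, because postconditions are sets.

\subsection{Plays}

The \emph{control-flow graph} of $\alpha$ has a node for each atomic subgame, a decision node for each $\cup$ and ${}^*$, and an exit.
Games inside tests and domain constraints are not part of it.
At a choice, $\bz$ leads into the left branch and $\bo$ into the right.
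At a loop, $\bz$ leaves the loop and $\bo$ leads into the body, which returns to the same node.
Starting from a given role and changing it at each dual assigns a role to each node.
Nodes of role $\Diamond$ are \emph{Angel's} and nodes of role $\Box$ are \emph{Demon's}.

A \emph{play} from $s$ is a finite or infinite sequence of legal moves along this graph, starting at its entry.
A finite play $h$ ends in a state $\fin(h)$, and is \emph{complete} if it reaches the exit.
The node reached is computable from $h$.
By (C2) and (C4), a name of $\fin(h)$ is computable from $h$ and a name of $s$.
An infinite play \emph{stalls} if it visits some loop node of Angel infinitely often and decides $\bz$ there only finitely often.

The \emph{residual} $r/h$ of a stream $r$ is defined as follows.
For the empty play it is $r$.
If $h$ reaches a node of Demon, then $r/hm=(r/h)\cdot m$.
If $h$ reaches a node of Angel and $r/h=m\oplus r'$, then $r/hm=r'$, and no other move has a residual.
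A play \emph{follows} $r$ if all its finite prefixes have residuals.
The configuration $(r,s)$ is \emph{faultless} if the following hold for plays from $s$.
\begin{enumerate}
\item[(F1)] Let $h$ follow $r$. If $h$ reaches a node of Demon, then $r/hm$ is defined for every legal $m$. If it reaches a node of Angel, then the first component of $r/h$ is legal.
\item[(F2)] No stalling play follows $r$.
\end{enumerate}
Let $\Out_\alpha(r,s)$ be the set of all $(r/h,\fin(h))$ with $h$ a complete play from $s$ that follows $r$.

\begin{lemma}[Plays]\label{lem:plays}
In either role $\rho$, we have $k\in\sem\alpha^\rho P$ if and only if $k$ is faultless and $\Out_\alpha(k)\subseteq P$.
\end{lemma}

In a system all nodes are Demon's. We call its complete plays \emph{runs}.

\section{Theory}\label{sec:theory}

We first relate the semantics to derivations, then delimit what is possible in type theory, and then give the unrestricted inlining.
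All proofs are in Appendix~\ref{app:proofs}.

\subsection{Soundness}

The calculus of~\cite[Section~5 and Appendix~B]{rchg} leaves two things to the metalogic: first-order arithmetic and termination metrics.
We assume that the first-order implications imported by a derivation have strategies, as theorems of intuitionistic analysis do~\cite{kv}.
We also assume that its metrics are well-founded and that the case distinction ``zero or positive'' for each metric has a strategy.

\begin{proposition}[Soundness]\label{prop:sound}
Under these assumptions, every derivation of $\Gamma\vdash\phi$ yields a strategy for $\Gamma\vdash\phi$.
\end{proposition}

So the inlining below applies to derivations, whether normal or not.
No other result depends on this proposition.

\subsection{Inlining in Type Theory}

In this subsection, \emph{valid} refers to the type-theoretic semantics of~\cite{rchg}.

\begin{proposition}[Degenerate inlining]\label{prop:trivial}
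Let $\Gamma\vdash[\alpha]\phi$ be valid and let $\phi$ be dual-free.
Let $\vec x$ list the variables that $\alpha$ can modify.
Then $\sigma\equiv\rnd{\vec x};\,?\phi$ is a system for which transfer and refinement are valid.
\end{proposition}

This needs no hypothesis on $\Gamma$, $\alpha$ or the proof.
The remaining hypothesis cannot be omitted.
Call a sequent \emph{classically valid} if it is valid in the semantics of \dGL~\cite{dgl}, where $\alpha\le\beta$ quantifies over all sets of states.

\begin{theorem}[No unrestricted inlining in type theory]\label{thm:nogo}
There is a formula $\psi$, not mentioning $z$, such that both sequents
\[\vdash[?\psi]\psi\qquad\text{and}\qquad
\psi\vee\neg\psi\ \vdash\ [\{\asg z0\cup\asg z1\}^d]\big((z=0\wedge\psi)\vee(z=1\wedge\neg\psi)\big)\]
are derivable, yet for neither is there a system whose transfer and refinement sequents are both classically valid.
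In particular, they are not both valid, and not both derivable.
\end{theorem}

The last sentence uses the standard set-theoretic model of the type theory, with inaccessible cardinals for its universes~\cite{werner}.

\subsection{Expressiveness}

The formula $\psi$ of Theorem~\ref{thm:nogo} is classically too complex for any system to define.
Under realizability there is no such formula.

\begin{lemma}[Definability]\label{lem:def}
The realizers of a formula, and the legal moves and faultless configurations of a game, depend only on the variables occurring in it.
One can compute negative formulas $\nm{Real}_\phi(c)$, $\nm{Legal}_\kappa(c)$ and $\nm{Faultless}_\alpha(c)$, for fresh $c$, with the following meaning.
They are classically true at $s$ if and only if $s(c)=\iota(r)$ for a stream $r$ that, respectively, realizes $\phi$ at $s$, is legal for $\kappa$ at $s$, or makes $(r,s)$ faultless for $\alpha$ in role $\Box$.
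\end{lemma}

\begin{theorem}[First-order expressiveness]\label{thm:collapse}
For every formula $\phi$, we have $\vDash\phi\leftrightarrow\exists c\,\nm{Real}_\phi(c)$.
\end{theorem}

Games and refinements therefore add no expressive power to first-order logic over computable terms.

\subsection{Exact Inlining}

Fix a strategy $M$ for $\Gamma\vdash[\alpha]\phi$.
An \emph{outcome} of $M$ from $s$ is the final state of a complete play of $\alpha$ from $s$ that follows $M\cdot(u\oplus g)$, for some name $u$ of $s$ and some realizer $g$ of $\bigwedge\Gamma$ at $s$.
We want a system that reaches these outcomes and no others.
The system of Proposition~\ref{prop:trivial} does not: if $M$ wins $[\{\rnd x\}^d]\,x>0$ by playing $1$, that system still reaches every positive number.

\paragraph*{Technicalities}
We use five fresh \emph{ghost} variables.
The variable $c$ holds the code of the residual strategy, $p$ holds the code of the current move, $q$ is scratch space, and $w,w'$ provide a clock.
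Write $s\approx s'$ if two states agree outside the ghosts.
By (C1)--(C3), each of the following relations is effectively closed and hence is expressed by a single equation.
Each includes the condition that $c,p,q$, where they occur, are codes, and we identify these with their streams.
\begin{center}
\begin{tabular}{ll}
$\nm{App}(c,p,q)$: & every bit printed while computing $c\cdot p$ agrees with $q$,\\
$\nm{Pair}(c,p,q)$: & $c=p\oplus q$,\\
$\nm{Name}(p,x)$: & $p$ names $x$,\\
$\nm{Dur}(p,w)$: & the first component of $p$ names $w$.
\end{tabular}
\end{center}
Lemma~\ref{lem:def} and its proof also give a negative formula $\nm{Init}(p)$.
It says that $p$ codes $u\oplus g$, where $u$ names the current values of the variables of the sequent and $g$ realizes $\bigwedge\Gamma$.

\paragraph*{Definitions}
Three small systems manage the ghosts:
\begin{align*}
\nm{feed}&\equiv\rnd q;\ ?\nm{App}(c,p,q);\ \asg cq,\\
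\nm{draw}&\equiv\rnd p;\ \rnd q;\ ?\nm{Pair}(c,p,q);\ \asg cq,\\
\nm{forget}&\equiv\rnd c;\ \rnd p;\ \rnd q;\ \rnd w;\ \rnd{w'}.
\end{align*}
The first passes Demon's move to the strategy, and the second reads Angel's move from it.
The system $\nm{do}_\kappa$ carries out the move stored in $p$:
\begin{align*}
\nm{do}_\delta\equiv\nm{do}_{?\psi}&\equiv\nm{skip},\qquad
\nm{do}_{\asg xf}\equiv\asg xf,\qquad
\nm{do}_{\rnd x}\equiv\rnd x;\ ?\nm{Name}(p,x),\\
\nm{do}_{\{x'=f\,\&\,\psi\}}&\equiv\rnd w;\ ?\nm{Dur}(p,w);\ \{x'=f,\ w'=-1\,\&\,\nm{tt}\};\ ?w=0.
\end{align*}
Each node becomes a \emph{block}:
\[B^\Box_\kappa\equiv\rnd p;\ ?\nm{Legal}_\kappa(p);\ \nm{do}_\kappa;\ \nm{feed},\qquad\qquad
B^\Diamond_\kappa\equiv\nm{draw};\ \nm{do}_\kappa.\]
The blocks are composed along the structure of the game:
\begin{align*}
S^\rho(\kappa)&\equiv B^\rho_\kappa, &
S^\rho(\alpha\cup\beta)&\equiv B^\rho_\delta;\ \{\{?p=0;\,S^\rho(\alpha)\}\cup\{?p=1;\,S^\rho(\beta)\}\},\\
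S^\rho(\alpha^d)&\equiv S^{\bar\rho}(\alpha), &
S^\rho(\alpha^*)&\equiv B^\rho_\delta;\ \{?p=1;\,S^\rho(\alpha);\,B^\rho_\delta\}^*;\ ?p=0,\\
S^\rho(\alpha;\beta)&\equiv S^\rho(\alpha);\,S^\rho(\beta).
\end{align*}
Since $M$ is computable, $\iota(M)$ is a term, and we define
\[\inl\ \equiv\ \rnd p;\ ?\nm{Init}(p);\ \asg c{\iota(M)};\ \nm{feed};\ S^\Box(\alpha);\ \nm{forget}.\]
The closing $\nm{forget}$ lets a run restore the initial values of the ghosts.
Because of it, refinement holds even for postconditions that mention them.

\paragraph*{Inlining Example}
In~\eqref{eq:example}, Angel's choice of thrust becomes $\nm{draw};\,\rnd z;\,?\nm{Name}(p,z)$.
At that point the strategy in $c$ has been given a name of $y$, and the only value that passes the test is $z=-y$.
Her test $-2\le z\le2$ becomes a block that merely advances $c$.
The game in the postcondition does not appear in the system.
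Where the construction of~\cite{rchg} applies, it gives more readable code, such as $\asg z{-y}$.

\paragraph*{Theorems}

\begin{theorem}[Exact inlining]\label{thm:main}
Let $\Gamma$, $\alpha$ and $\phi$ be arbitrary, and let $M$ be any strategy for $\Gamma\vdash[\alpha]\phi$.
Then $\inl$ is computable from the sequent and a program for $M$, and has the following properties.
\begin{enumerate}
\item \emph{Systemhood:} it is a system, and its tests are negative first-order formulas.
\item \emph{Transfer:} $\vDash[\inl]\phi$.
\item \emph{Refinement:} $\Gamma\vDash(\inl)\le\alpha$.
\item \emph{Exactness:} it has a run from $s$ to $s'$ if and only if $s'\approx s''$ for some outcome $s''$ of $M$ from $s$.
\end{enumerate}
\end{theorem}

Because its tests are negative, the system reaches the same states under realizability as in the classical semantics.
The proof also shows that Angel's blocks never get stuck and have a unique final state.

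\begin{theorem}[Quantifier-free inlining]\label{thm:qf}
Suppose that the formulas of $\Gamma$ and the tests at Demon's nodes are basic, and that the domain constraints at Demon's nodes are conjunctions of comparisons.
Then Theorem~\ref{thm:main} holds for a system whose tests and domain constraints are quantifier-free.
\end{theorem}

The postcondition, Angel's tests and the strategy remain arbitrary here, so~\eqref{eq:example} is covered.
Some condition on the assumptions is necessary.

\begin{proposition}[Quantifiers are needed]\label{prop:bound}
For every $k$ there is a negative formula $\psi$ with the following property.
No system $\sigma$ whose tests and domain constraints are negative formulas with at most $k$ quantifiers satisfies both $\vDash[\sigma]\psi$ and $\vDash\sigma\le{?\psi}$.
\end{proposition}

Finally, $S^\Box(\alpha)$ does not depend on the strategy.
Letting Angel choose the strategy in one opening move recovers the whole game.

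\begin{theorem}[Normal form]\label{thm:normal}
For every game $\alpha$, the games
\[\alpha;\ \nm{forget}\qquad\text{and}\qquad\{\rnd c;\ ?\nm{Faultless}_\alpha(c)\}^d;\ S^\Box(\alpha);\ \nm{forget}\]
refine each other, that is, both refinements have strategies.
\end{theorem}

\section{Conclusion}\label{sec:conclusion}

The system-test restriction of~\cite{rchg} cannot be removed in its entirety within their type theory.
Once evidence is required to be a stream, it can be removed, and the resulting system implements the given strategy exactly.
In that semantics the expressiveness gap between games and systems disappears.

One case in type theory remains open.
Proposition~\ref{prop:trivial} covers dual-free postconditions, and the counterexamples of Theorem~\ref{thm:nogo} have games both in the postcondition and in an assumption.
We have not determined whether type-theoretic inlining is always possible when the context and Demon's tests are dual-free but the postcondition is not.

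\appendix
\section{Theory Proofs}\label{app:proofs}

\subsection{Properties of Plays}

\begin{proof}[Proof of Lemma~\ref{lem:plays}]
We use induction on $\alpha$, for both roles and all $P$.

\case{atomic, $\cup$, dual}
For an atomic game the claim is the definition of $\Step$.
A play of a choice is a decision followed by a play of the chosen branch.
A dual only changes the role.

\case{$\alpha;\beta$}
A play is either a play of $\alpha$, or a complete play of $\alpha$ followed by a play of $\beta$.
So $k$ is faultless for $\alpha;\beta$ if and only if it is faultless for $\alpha$ and every $k'\in\Out_\alpha(k)$ is faultless for $\beta$.
Also, $\Out_{\alpha;\beta}(k)$ is the union of the sets $\Out_\beta(k')$.
Now apply the induction hypothesis twice.

\case{$\alpha^*$}
A \emph{round} is the decision $\bo$ followed by a complete play of $\alpha$.
Write $(r,s)\succ(r/h,\fin(h))$ if $h$ is a round from $s$ that follows $r$.
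Let $K$ be the set of all configurations and $G=\Step^\rho_\delta(P,\sem\alpha^\rho K)$.
By the induction hypothesis,
\[\Step^\rho_\delta(P,\sem\alpha^\rho X)=\{k\in G: k'\in X\text{ whenever }k\succ k'\}.\]
The greatest fixed point of this operator is the set $N$ of those $k$ such that every configuration reachable from $k$ in zero or more $\succ$-steps lies in $G$.
The least fixed point is the set of those $k\in N$ that start no infinite $\succ$-chain.
Indeed, that set is closed under the operator, and by well-founded induction it is contained in every closed set.

A play of $\alpha^*$ contains either finitely or infinitely many rounds.
By the induction hypothesis, $k\in N$ says exactly that (F1) holds, that $\Out_{\alpha^*}(k)\subseteq P$, and that no play of the first kind both follows $k$ and stalls.
A play of the second kind leaves every inner loop that it enters.
It therefore stalls if and only if the node of $\alpha^*$ is Angel's, that is, $\rho=\Diamond$.
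Such a play follows $k$ for some choice of moves if and only if $k$ starts an infinite $\succ$-chain.
This gives the greatest fixed point for $\rho=\Box$ and the least for $\rho=\Diamond$.
\end{proof}

The next lemma lets us keep the moves of a strategy and replace the evidence it delivers at the end.

\begin{lemma}[Payoff]\label{lem:pay}
For each game $\alpha$ and role $\rho$ there is a partial computable function $\Pay$ with the following property.
Suppose $(r,s)$ is faultless and $(g\cdot h,\fin(h))\in P$ for every complete play $h$ from $s$ that follows $r$.
Then $(\Pay(r,g),s)\in\sem\alpha^\rho P$.
\end{lemma}

\begin{proof}
Define, by the recursion theorem,
\[T(h,a)=\begin{cases}
g\cdot h&\text{if $h$ reaches the exit,}\\
\Lambda m.\,T(hm,a\cdot m)&\text{if $h$ reaches a node of Demon,}\\
m\oplus T(hm,a')&\text{if $h$ reaches a node of Angel and }a=m\oplus a'.
\end{cases}\]
Let $\Pay(r,g)=T(\varepsilon,r)$, where $\varepsilon$ is the empty play.

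We claim that $T(h,r/h)$ is an infinite stream whenever $h$ follows $r$.
We show by induction on $n$, for all such $h$ at once, that its $n$th bit is computed.
In the first case this is the hypothesis, and in the second it holds because $\Lambda$ is total.
In the third, bit $n$ is a bit of $m$ or an earlier bit of $T(hm,r/hm)$, and $hm$ is a play following $r$ by (F1).

Induction on the length of $h$ now shows that the same plays follow $r$ and $\Pay(r,g)$, and that $\Pay(r,g)/h=T(h,r/h)$.
So $(\Pay(r,g),s)$ is faultless, and its residual after a complete play $h$ is $g\cdot h$.
Lemma~\ref{lem:plays} finishes the proof.
\end{proof}

Let $\nm{idle}$ be a computable stream with $\nm{idle}\cdot m=\nm{idle}$ for all $m$; it exists by the recursion theorem.
For a system $\sigma$, it is faultless at every state and every play follows it.
Lemmas~\ref{lem:plays} and~\ref{lem:pay} thus give two facts.
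\begin{enumerate}
\item[(S1)] If $(t,s)\in\sem\sigma P$, then $(t/h,\fin(h))\in P$ for every run $h$ from $s$.
\item[(S2)] If $(g\cdot h,\fin(h))\in P$ for every run $h$ from $s$, then $(\Pay(\nm{idle},g),s)\in\sem\sigma P$.
\end{enumerate}

\subsection{Expressiveness}

The following lemma is standard~\cite{kv}. \emph{True} means classically true.

\begin{lemma}[Negative formulas]\label{lem:neg}
For each negative $\theta$ there is a computable stream $e_\theta$ that realizes $\theta$ wherever $\theta$ is true.
If $\theta$ has a realizer at $s$, it is true at $s$.
\end{lemma}

\begin{proof}
Put $e_{f\sim g}=\bz$, $e_{\theta\wedge\eta}=e_\theta\oplus e_\eta$, and $e_{\theta\to\eta}=e_{\forall x\,\eta}=\Lambda m.e_\eta$.
Both claims follow by simultaneous induction.
For the second claim, apply a realizer of $\theta\to\eta$ to $e_\theta$, and a realizer of $\forall x\,\eta$ to a name of an arbitrary real.
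\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:def}]
Call a relation on streams and reals \emph{analytical} if it is definable in second-order arithmetic, with reals given by their names.
We show by simultaneous induction on expressions that realizability, legality, faultlessness and $\Out$ are analytical and depend only on the variables that occur.
All steps are effective.

\case{moves}
Legality and the successor state are defined from terms, application, and the realizers of a test or domain constraint.
For an ODE they also use quantifiers over names and over continuous functions on an interval, which are coded by streams.

\case{games}
A finite or infinite sequence of streams and states is coded by one stream.
So ``$h$ is a play from $s$ that follows $r$'', completeness, stalling and residuals are analytical.
Hence so are faultlessness and $\Out$.
A variable that does not occur in the game neither changes during a play nor affects which moves are legal.

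\case{comparisons and modalities}
Comparisons are immediate, and modalities follow from Lemma~\ref{lem:plays}.

\case{$\alpha\le\beta$}
By Lemma~\ref{lem:plays}, if $(t,s)$ is not faultless then it lies in no set $\sem\alpha P$.
If it is faultless, the least $P$ with $(t,s)\in\sem\alpha P$ is $\Out_\alpha(t,s)$.
Hence $r$ realizes $\alpha\le\beta$ at $s$ if and only if, for every $t$ with $(t,s)$ faultless for $\alpha$,
\begin{equation}\label{eq:ref}
(r\cdot t,s)\text{ is faultless for }\beta\quad\text{and}\quad\Out_\beta(r\cdot t,s)\subseteq\Out_\alpha(t,s).
\end{equation}
The quantifier over $P$ has disappeared, and the condition is analytical.
Variables that occur in neither game keep their values on both sides of the inclusion, so they are irrelevant.

\smallskip
It remains to express an analytical relation by a negative formula.
Write it with existential quantifiers for names of its real arguments, followed by quantifiers over streams and natural numbers, and a decidable matrix.
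Replace streams by their codes.
The sets $\mathbb N$ and $\iota(\C)$, the naming relation and the matrix then become effectively closed subsets of Euclidean spaces.
By (C3), each is defined by an equation.
Relativize the quantifiers to these sets and write $\exists$ as $\neg\forall\neg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Let $\theta=\nm{Real}_\phi(c)$.
Given a realizer $r$ of $\phi$, compute a name $b$ of $\iota(r)$.
By Lemmas~\ref{lem:def} and~\ref{lem:neg}, $b\oplus e_\theta$ realizes $\exists c\,\theta$.
Conversely, let $b\oplus a$ realize $\exists c\,\theta$.
Then $\theta$ is true when $c$ is the real named by $b$.
That real is $\iota(r)$ for a realizer $r$ of $\phi$, and $r$ is computable from $b$ by (C3).
\end{proof}

\subsection{Inlining}

\begin{lemma}[Simulation]\label{lem:sim}
Let $(r,s)$ be faultless for $\alpha$ in role $\rho$, and let $s(c)=\iota(r)$.
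Say that a run of $S^\rho(\alpha)$ from $s$ \emph{matches} a complete play $h$ of $\alpha$ from $s$ if its final state $s'$ satisfies $s'\approx\fin(h)$ and $s'(c)=\iota(r/h)$.
\begin{enumerate}
\item[(a)] Every run matches a complete play that follows $r$.
\item[(b)] Every complete play $h$ that follows $r$ is matched by a run computable from $r$ and $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
By construction, $S^\rho(\alpha)$ is the control-flow graph of $\alpha$ with each node replaced by its block.
After a decision block, the tests $p=0$ and $p=1$ select the edge for the move $\bz$ or $\bo$ stored in $p$.
We may therefore use induction on the number of blocks executed.

Suppose that a finite play $h$ following $r$ reaches the node $\kappa$, and that the system is at the block of $\kappa$ in a state $s_1$ with $s_1\approx\fin(h)$ and $s_1(c)=\iota(r/h)$.
By Lemma~\ref{lem:def}, the same moves are legal at $s_1$ and at $\fin(h)$.
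By Lemma~\ref{lem:neg}, a test in the block can be passed if and only if it is true.

If $p$ codes a legal move $m$, then $\nm{do}_\kappa$ has exactly one final state.
It leaves $c$ and $p$ unchanged, and outside the ghosts it agrees with $\fin(hm)$.
For $\rnd x$, this is because $m$ names exactly one real.
For an ODE, the clock starts at the duration named in $m$ and must end at $0$, and the solution exists for that long and is unique.
The other cases are immediate.

\case{Demon's node}
The test $\nm{Legal}_\kappa(p)$ admits exactly the codes of legal moves $m$.
By (F1), $(r/h)\cdot m$ is defined, so $\nm{App}$ admits only $q=\iota(r/hm)$.

\case{Angel's node}
Write $r/h=m\oplus r'$.
The test $\nm{Pair}$ admits only $p=\iota(m)$ and $q=\iota(r')$.
By (F1), $m$ is legal, and $r'=r/hm$.

\smallskip
In both cases, the block can be traversed for precisely those $m$ for which $hm$ is a play following $r$, and it then restores the invariant for $hm$.
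This proves (a) and the existence part of (b).
The moves needed for the traversal are names of $\iota(m)$ and $\iota(r/hm)$, the stream $m$ or its first component $m_0$, the ODE move $m_0\oplus\bz$, the streams $e_\theta$ for the tests, and $\bz$ or $\bo$.
All are computable from $r$ and $hm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma=\inl$.
Systemhood and computability follow from the definition and Lemma~\ref{lem:def}.

Consider the part of $\sigma$ before $S^\Box(\alpha)$, started in $s$.
It changes only ghosts.
It can be traversed for precisely those $p=\iota(u\oplus g)$ in which $u$ names $s$ and $g$ realizes $\bigwedge\Gamma$ at $s$.
It then leaves $c=\iota(r)$ for $r=M\cdot(u\oplus g)$.
This $r$ realizes $[\alpha]\phi$ at $s$, and hence at the current state.
By Lemma~\ref{lem:plays} it is faultless there, so Lemma~\ref{lem:sim} applies.

\case{exactness}
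This follows from both parts of Lemma~\ref{lem:sim}, since $\nm{forget}$ sets the ghosts arbitrarily and changes nothing else.

\case{transfer}
Let a name of $s$ be given, and let $h'$ be a run of $\sigma$ from $s$.
From these, compute a name of the value of $c$ just before $\nm{forget}$, and decode it to a stream $F(h')$.
By Lemma~\ref{lem:sim}(a), $F(h')=r/h$ for some $r$ as above and some complete play $h$ following $r$, with $\fin(h')\approx\fin(h)$.
By Lemma~\ref{lem:plays}, $F(h')$ realizes $\phi$ at $\fin(h)$.
It also realizes $\phi$ at $\fin(h')$, because $\phi$ mentions no ghost.
By (S2), $\Pay(\nm{idle},\Lambda h'.F(h'))$ realizes $[\sigma]\phi$ at $s$.

\case{refinement}
We are given a realizer $g$ of $\bigwedge\Gamma$ at $s$ and a name of $s$.
This name covers the ghosts and the variables of the original sequent, since all of them occur in $\sigma$.
Let $u$ be its restriction to the latter, and let $r=M\cdot(u\oplus g)$.

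For a complete play $h$ of $\alpha$ from $s$ that follows $r$, compute a run $R(h)$ of $\sigma$ as follows.
Choose $p=\iota(u\oplus g)$ and traverse the initial part.
Continue with the run from Lemma~\ref{lem:sim}(b).
In $\nm{forget}$, give each ghost its value in $s$.
Then $\fin(R(h))=\fin(h)$.

Now let $P$ and $t$ be arbitrary with $(t,s)\in\sem\sigma P$.
By (S1), $(t/R(h),\fin(h))\in P$ for all such $h$.
By Lemma~\ref{lem:pay},
\[\big(\Pay(r,\Lambda h.\,t/R(h)),\ s\big)\in\sem\alpha P.\]
This stream is computed from $t$, $g$ and the name of $s$, without reference to $P$.
Abstracting over $t$ gives a realizer of $\sigma\le\alpha$ at $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qf}]
Only $\nm{Init}$ and $\nm{Legal}_\kappa$ may contain quantifiers.
We replace them.

For a basic formula $\psi$ there are distinct computable streams $a_1,\ldots,a_n$ and conjunctions of comparisons $\theta_1,\ldots,\theta_n$ such that the realizers of $\psi$ at $s$ are exactly the $a_j$ with $\theta_j$ true at $s$.
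This follows by induction.
A comparison has the single candidate $\bz$.
The candidates for a conjunction are the pairs $a\oplus b$ of candidates for its parts.
Those for a disjunction are $\bz\oplus(a\oplus\bz)$ and $\bo\oplus(b\oplus\bz)$.
So we may take
\[\nm{Legal}_{?\psi}(p)\ \equiv\ \prod_j(p-\iota(a_j))=0\ \wedge\ \bigwedge_j\big(p=\iota(a_j)\to\theta_j\big).\]
The formula $\nm{Init}$ is treated in the same way, with $\psi=\bigwedge\Gamma$.
The conditions ``the first component of $p$ names the state'' and ``the second component of $p$ is $a_j$'' are effectively closed, so they are equations.

Legality is $p(p-1)=0$ for a decision and $p=0$ for $\asg xf$.
For $\rnd x$ it is the equation for $p\in\iota(\C)$ together with $p<1$, by (C2).
For an ODE at a node of Demon, replace $\nm{Legal}_\kappa(p)$ by the equation saying that $p$ codes a stream with second component $\bz$.
Also replace the domain constraint $\nm{tt}$ in $\nm{do}_\kappa$ by the original constraint $\psi$.
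The modified block can be traversed if and only if $p$ codes a legal move, with the same moves and the same final state as before.
So Lemma~\ref{lem:sim} and the proof of Theorem~\ref{thm:main} are unaffected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Fix $P$ and let $Q=\sem{\nm{forget}}P$.
Membership in $Q$ does not depend on the values of the ghosts.
Let $\theta=\nm{Faultless}_\alpha(c)$.

Suppose $(r,s)\in\sem\alpha Q$.
Then $(r,s)$ is faultless.
Angel opens the second game with a name of $\iota(r)$ and the evidence $e_\theta$.
For each run of $S^\Box(\alpha)$, she decodes the final value of $c$.
By Lemma~\ref{lem:sim}(a) this is $r/h$ for a matching play $h$, and $(r/h,\fin(h))\in Q$.
Fact (S2) provides the required stream.

Conversely, a winning stream for the second game at $s$ has the form $b\oplus(a\oplus t)$.
By Lemma~\ref{lem:neg}, $b$ names $\iota(r)$ for some $r$ with $(r,s)$ faultless, and $(t,s[c\mapsto\iota(r)])\in\sem{S^\Box(\alpha)}Q$.
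For each complete play $h$ following $r$, let $R(h)$ be the run given by Lemma~\ref{lem:sim}(b).
By (S1), $(t/R(h),\fin(h))\in Q$.
Hence $(\Pay(r,\Lambda h.\,t/R(h)),s)\in\sem\alpha Q$.

Both transformations are computable and independent of $P$.
\end{proof}

\subsection{Limits of Inlining}

\begin{proof}[Proof of Proposition~\ref{prop:trivial}]
The game $\sigma$ is dual-free, and its final test supplies the proof of $\phi$ needed for transfer.
For refinement we use two lemmas of~\cite[Lemmas~7 and~11]{chg}.
The first says that a postcondition may be weakened.
The second says that a postcondition may be strengthened by the statement that the variables not modified by the game keep their initial values.

Assume $\Gamma$ at $s$, and a proof $t$ of $[\sigma]P$ at $s$.
By the second lemma, Angel wins $\alpha$ with the postcondition ``$\phi$ holds and the state agrees with $s$ outside $\vec x$''.
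In any such state, applying $t$ to the values of $\vec x$ and to the proof of $\phi$ proves $P$.
The first lemma gives $[\alpha]P$ at $s$.
\end{proof}

We use the following facts about the projective hierarchy $\boldsymbol\Sigma^1_n$~\cite[\S\S14, 37]{kechris}.
Projective sets are closed under Boolean operations and under quantification over Polish spaces.
The hierarchy is strict, and each level is closed under taking sections.
Every $\boldsymbol\Sigma^1_{2n+1}$ subset of $\C$ is defined by $2n+1$ alternating quantifiers over $\C$, beginning with $\exists$, followed by a $G_\delta$ condition.

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
We work in the classical semantics, with states restricted to the finitely many relevant variables.

\emph{Systems are projective.}
A system $\sigma$ has a reachability relation $R_\sigma$.
The formulas $[\sigma]\phi$ and $\langle\sigma\rangle\phi$ quantify universally and existentially over $R_\sigma(s)$.
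For systems, $\sigma_1\le\sigma_2$ holds at $s$ if and only if $R_{\sigma_2}(s)\subseteq R_{\sigma_1}(s)$.
By simultaneous induction, every $R_\sigma$ and the truth set of every dual-free formula are projective.
Here terms are continuous, an ODE contributes quantifiers over times and continuous functions, and a loop contributes a quantifier over finite sequences of states.

\emph{A game formula that is not projective.}
Let $\theta(y,c)$ be a first-order formula saying that $y$ and $c$ code streams $a$ and $b$ such that $a\cdot(b\oplus b')$ is defined for some $b'$.
It exists by the last step in the proof of Lemma~\ref{lem:def}.
Put
\begin{align*}
\nm{ext}&\equiv\rnd p;\ \rnd q;\ ?\nm{Pair}(q,c,p);\ \asg cq,\\
\psi&\equiv\langle\{\nm{ext};\ \nm{ext}^d;\ \asg n{n-1}\}^*\rangle\,\big(n=0\wedge\theta(y,c)\big).
\end{align*}
In $\nm{ext}$, the active player interleaves the stream in $c$ with a stream of that player's choice.
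Let $n\in\mathbb N$, $y=\iota(a)$ and $c=\iota(b)$.
Angel must stop after exactly $n$ rounds, so $\psi$ is true if and only if
\[\exists b_1\forall b_2\cdots\exists b_{2n-1}\forall b_{2n}\,\exists b_{2n+1}\quad
a\cdot\big((\cdots((b\oplus b_1)\oplus b_2)\cdots)\oplus b_{2n+1}\big)\text{ is defined}.\]
Interleaving is a homeomorphism, and by (C1) every $G_\delta$ set is the domain of some $a$.
So every projective subset of $\C$ arises as a section of the truth set of $\psi$, by fixing $n$ and $y$.
If that truth set were $\boldsymbol\Sigma^1_k$, every projective subset of $\C$ would be $\boldsymbol\Sigma^1_k$, contradicting strictness.

\emph{The two sequents.}
The first is derived by the hypothesis rule, and the second by case analysis on the assumption.
Suppose a system $\sigma$ satisfies transfer and refinement classically.
We apply refinement at $s$ to the postcondition $R_\sigma(s)$, for which the box of $\sigma$ is true at $s$.

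For the first sequent, refinement shows that $s\in R_\sigma(s)$ if $\psi$ is true at $s$, and transfer shows the converse.
So the truth set of $\psi$ is $\{s:s\in R_\sigma(s)\}$, which is projective.
This is a contradiction.

For the second sequent, the context is true everywhere.
Refinement shows that $R_\sigma(s)$ contains $s[z\mapsto0]$ or $s[z\mapsto1]$.
By transfer, the former implies that $\psi$ is true at $s$ and the latter that it is false.
So the truth set of $\psi$ is $\{s:s[z\mapsto0]\in R_\sigma(s)\}$, again a contradiction.

Finally, interpret the type theory in its set-theoretic model~\cite{werner}.
By the axiom of choice, the product, sum, inductive and coinductive types in the semantics of~\cite{rchg} are inhabited exactly when the corresponding classical conditions hold.
So valid sequents are classically valid.
Derivable sequents are valid by the soundness theorem of~\cite{rchg}.
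\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
By Lemma~\ref{lem:neg}, the runs of such a system $\sigma$ connect exactly the pairs in its classical reachability relation $R_\sigma$.
Its tests and domain constraints define $\boldsymbol\Delta^1_{k+1}$ sets, so $R_\sigma$ is $\boldsymbol\Sigma^1_{k+2}$.
Negative formulas define all analytical sets, including universal sets for every projective level.
So we may choose a negative $\psi$ whose truth set is not $\boldsymbol\Sigma^1_{k+2}$.

Suppose $\vDash[\sigma]\psi$ and $\vDash\sigma\le{?\psi}$.
If $s\in R_\sigma(s)$, then $\psi$ is true at $s$ by (S1) and Lemma~\ref{lem:neg}.
Conversely, let $\psi$ be true at $s$, and put $P=\Out_\sigma(\nm{idle},s)$.
Then $(\nm{idle},s)\in\sem\sigma P$, so refinement gives some $(r,s)\in\sem{?\psi}P$.
Hence $(r\cdot e_\psi,s)\in P$, and so $s\in R_\sigma(s)$.
The truth set of $\psi$ is thus $\{s:s\in R_\sigma(s)\}$, which is $\boldsymbol\Sigma^1_{k+2}$, a contradiction.
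\end{proof}

\subsection{Soundness}

\begin{proof}[Proof of Proposition~\ref{prop:sound}]
We use induction on the derivation, with the rule names of~\cite{rchg}.
A strategy may read additional variables, since by Lemma~\ref{lem:def} these can be set to $0$.
Realizers are compatible with renaming and admissible substitution, by induction on expressions, using~\eqref{eq:ref} for refinements.
Below, $u$ names the current state and $a$ is the current evidence.

\case{discrete rules}
The introduction and elimination rules for tests, assignments, choices, sequences and duals, and the rules that unroll a loop, restate clauses of Definition~\ref{def:games}.
They are realized by pairing, projection, application, $\Lambda$, and case distinction on a decision, with $u$ updated at assignments.
The same holds for hypotheses and discrete ghosts.
Approximate comparison is realized by evaluating to sufficient precision.
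The rules FO and Dec are covered by assumption.

\case{monotonicity}
Let $(r,s)\in\sem\alpha^\rho P$.
Suppose $F$ takes a name of a state reached by $\alpha$, together with evidence for $P$ there, to evidence for $Q$ there.
Put $\mon(u,r,F)=\Pay(r,\Lambda h.F(u_h,r/h))$, where $u_h$ is the name of $\fin(h)$ computed from $u$ and $h$.
By Lemma~\ref{lem:pay}, $(\mon(u,r,F),s)\in\sem\alpha^\rho Q$.
Evidence for the renamed context in rule M stays correct, because $\alpha$ does not modify its variables.

\case{loops}
Let $\mathit{step}$ and $\mathit{post}$ be the functions obtained from the premisses for an iteration and for the exit.
For the invariant rule, define recursively
\[L(u,a)=\Lambda m.\ \text{if $m$ begins with $0$ then }\mathit{post}(u,a)\text{ else }\mon(u,\mathit{step}(u,a),L).\]
The configurations $(L(u,a),s)$, where $u$ names $s$ and $a$ realizes the invariant at $s$, form a post-fixed point.
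They therefore lie in the greatest fixed point.

For convergence, let $V(u,a)$ be $\bz\oplus\mathit{post}(u,a)$ if the case distinction reports that the metric is zero, and $\bo\oplus\mon(u,\mathit{step}(u,a),V)$ otherwise.
By well-founded induction on the metric, $(V(u,a),s)$ lies in the least fixed point.

For rule FP with conclusion $\psi$, put $I(u,\bz\oplus a)=\mathit{post}(u,a)$ and $I(u,\bo\oplus a)=\mathit{step}(u,\mon(u,a,I))$.
Consider the configurations $(r,s)$ such that $I(u,r)$ realizes $\psi$ at $s$ for all names $u$ of $s$.
They form a pre-fixed point, so they include the least fixed point.

\case{ODEs}
Let $m_0\oplus m_1$ be Demon's move.
For DW, it provides evidence for the domain constraint at the final time.
For DC, shortening the duration gives a legal move for each earlier time, and the first premiss turns these moves into evidence for the cut formula.
For DI, the mean value theorem shows that each comparison of the invariant that is true initially stays true, so the initial realizer remains a realizer.
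For DG, the linear ghost equation has a solution for as long as the original equation does, so the same move is legal for the extended ODE; the ghost's value is computable by (C4).
The solution rules pass a duration and domain evidence between the move and the quantifiers of the premiss, using uniqueness of solutions.

\case{refinements}
The two elimination rules apply a realizer of the refinement with $P=|\phi|$.
The soundness proofs in~\cite{rchg} for the other rules turn $[\alpha]P$ into $[\beta]P$ for an indeterminate $P$.
They use the semantic clauses, the reasoning principles above, and the fact that two boxes of one system can be conjoined.
The realizers above do not depend on the postcondition and are correct for arbitrary sets of configurations.
Conjunction of boxes is realized by $\Pay(\nm{idle},\Lambda h.(t_1/h)\oplus(t_2/h))$, by (S1) and (S2).
So those proofs yield realizers that work for all $P$.
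\end{proof}

\end{document}
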